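\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\FS}{\mathfrak S}

\begin{document}

\title[A transference principle for arbitrary families]{A transference principle for arbitrary families of linear systems, and nonlinear patterns in almost twin primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a transference principle for systems $(a_1n+b_1,\dots,a_tn+b_t)$ whose constant terms range over a family with no algebraic structure. If the family is not too concentrated, and Gowers norms control it for bounded functions, then almost all of its members satisfy the Hardy--Littlewood asymptotic in the primes, and a lower bound of the expected order in the almost twin primes.

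We deduce a local-to-global principle for polynomial progressions in Chen primes and bounded gap primes. We also obtain the Hardy--Littlewood asymptotic for progressions whose difference is a typical small multiple of a typical element of any set of minimal higher energy. Finally, with no assumption of Gowers norm control, we show that one tuple of nearly bounded real functions reproduces all prime tuple counts whose differences avoid a set of polylogarithmic size.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and its background}
A single system $(a_1n+b_1,\dots,a_tn+b_t)$ with $t\ge2$ has infinite complexity, and its prime values cannot at present be counted. Progress has come from letting $(b_1,\dots,b_t)$ vary in a family. Green, Tao and Ziegler \cite{GT,GTmob,GTZ} obtained asymptotics for linear families, and Tao and Ziegler \cite{TZ} did so for polynomial families with distinct top degree parts. Bienvenu, Shao and Ter\"av\"ainen \cite{BST} proved lower bounds for linear families in the \emph{almost twin primes}, meaning Chen primes or bounded gap primes.

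Each of these works first controls the family by a Gowers norm for bounded functions, and then carries this control over to sparse weights. The second step repeats the first in the presence of a pseudorandom majorant, so it depends on the algebra of the family. The same is true of the transference principles in \cite{GTap,CFZ} and of the recent ones in \cite{GrT,Shao,TW}. For the primes themselves one can avoid the second step when the first has polynomial bounds, as Matthiesen, Ter\"av\"ainen and Wang \cite{MTW} showed. That route needs strong Gowers uniformity of the weight, which is unknown for almost twin primes. The polynomial patterns previously found in almost twin primes \cite{Le,LP} are of the kind that occur in every dense set of integers.

We show that the second step needs no information about the family beyond non-concentration. Passing from dense sets to the primes is not automatic in general: there are intersective sets that are not intersective for the primes \cite{BGLL}.

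\subsection{Results on prime patterns}
Fix $\rho>0$ and an admissible set $\cH$ of $r$ nonnegative integers. A \emph{sifted weight} is a function $\theta:\Z\to[0,(\log N)^r]$ supported on those $n\in[N]$ for which $\prod_{h\in\cH}(n+h)$ has no prime factor up to $N^\rho$. Our three examples take the value $(\log N)^r$ on the following integers of this kind, and vanish elsewhere.
\begin{itemize}
\item $\theta_0$: the primes, with $\cH=\{0\}$ and $\rho=1/2$.
\item $\theta_1$: the Chen primes (primes $p$ such that $p+2$ has at most two prime factors), with $\cH=\{0,2\}$ and $\rho=1/11$.
\item $\theta_2$: the $n$ for which $n+\cH$ contains at least two primes. Here $r$ and $2\rho$ are the tuple size and the exponent supplied by \cite[Proposition 5.1]{BST}.
\end{itemize}

A \emph{system of size $A$} is a tuple $\Psi=(\psi_1,\dots,\psi_t)$, $t\ge2$, of forms $\psi_i(n)=a_in+b_i$ with integer coefficients satisfying $1\le|a_i|\le A$ and $|b_i|\le AN$. Put
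\[
T_\Psi(f_1,\dots,f_t)=\frac1N\sum_{n\in\Z}\prod_{i=1}^tf_i(\psi_i(n)),\qquad T_\Psi(f)=T_\Psi(f,\dots,f).
\]
With $\Lambda_p(n)=\frac p{p-1}1_{p\nmid n}$, the expected order of $T_\Psi(\theta)$ is
\[
\FS(\Psi)=T_\Psi(1_{[N]})\prod_{p\le(\log N)^2}\beta_p(\Psi),\qquad
\beta_p(\Psi)=\E_{n\bmod p}\prod_{i=1}^t\prod_{h\in\cH}\Lambda_p(\psi_i(n)+h).
\]
If no two of the forms $\psi_i+h$ are proportional, the omitted primes would contribute a factor $1+O(1/\log N)$. We are interested in the estimates
\begin{align}
T_\Psi(\theta_0)&=\FS(\Psi)+o(1),\label{HL}\\
T_\Psi(\theta)&\ge\delta^t\FS(\Psi)-o(1)\qquad(\theta=\theta_1,\theta_2),\label{LB}
\end{align}
as $N\to\infty$, where $\delta>0$ is the constant of Proposition \ref{nil} below. The first is the Hardy--Littlewood conjecture for $\Psi$.

\begin{theorem}[Polynomial patterns in almost twin primes]\label{poly}
Let $d\ge1$, and let $P_1,\dots,P_t\in\Z[m]$ have degree at most $d$ and distinct coefficients of $m^d$. For all but $o(N^{1/d})$ positive integers $m\le N^{1/d}$, the system $(n+P_i(m))_{i\le t}$ satisfies \eqref{LB}.
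\end{theorem}

\begin{corollary}[Local-to-global principle]\label{cor}
Let $d\ge1$, and let $P_1,\dots,P_t\in\Z[m_1,\dots,m_k]$ have degree at most $d$ and distinct homogeneous parts of degree $d$. Let $\theta$ be $\theta_1$ or $\theta_2$. Suppose that for each prime $p$ there are $n,\mathbf m$ with $p\nmid\prod_i\prod_{h\in\cH}(n+P_i(\mathbf m)+h)$. Then for every large $N$ there are $n,\mathbf m$ such that the numbers $n+P_i(\mathbf m)$ are distinct and lie in the support of $\theta$.
\end{corollary}

For example, there are infinitely many triples of Chen primes of the form $n$, $n+m^2+6$, $n+2m^2+30$. The next theorem concerns families with no algebraic description, and appears to be new for the primes as well.

\begin{theorem}[Differences from an arbitrary thin basis]\label{thin}
Fix $\ell\ge1$ and distinct integers $c_1,\dots,c_t$. Let $M\to\infty$, let $J\le M$ tend to infinity arbitrarily slowly, and put $N=JM$. Let $D\subset[M]$ be a nonempty set with
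\begin{equation}\label{energy}
\#\{\mathbf d\in D^{2\ell}:d_1+\dots+d_\ell=d_{\ell+1}+\dots+d_{2\ell}\}\ll|D|^{2\ell}/M.
\end{equation}
For all but $o(J|D|)$ pairs $(j,d)\in[J]\times D$, the system $(n+c_ijd)_{i\le t}$ satisfies \eqref{HL} and \eqref{LB}.
\end{theorem}

For large $\ell$, condition \eqref{energy} holds for the $k$th powers, and for most sets of size $M^\varepsilon$.

\subsection{Transference principles}
A \emph{random system} has fixed slopes $a_i$ and random constant terms $b_i$. Its \emph{resultants} are $R_{ij}=a_ib_j-a_jb_i$ for $i\ne j$.

\begin{definition}[Diffuse systems]
A random integer $X$ is \emph{$(L,w)$-diffuse} if, for every integer $c$ and every prime $w<p\le(\log N)^2$,
\[
\Prob(X=c)\le(\log N)^{-L},\qquad \Prob(X\equiv c\bmod p)\le(\log p)^{-L}.
\]
A random system is $(L,w)$-diffuse if all its resultants are.
\end{definition}

\begin{definition}[Gowers-controlled systems]
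A sequence of random systems, indexed by $N$, is \emph{Gowers-controlled} if for each $\varepsilon>0$ there are $s\ge2$ and $\kappa>0$ with the following property. For large $N$, we have $\E|T_\Psi(f_1,\dots,f_t)|\le\varepsilon$ whenever $f_i:[N]\to[-1,1]$ and $\min_i\|f_i\|_{U^s[N]}\le\kappa$.
\end{definition}

\begin{theorem}[Transference for arbitrary families]\label{main}
For all $t,A$ there is $L$ such that the following holds. Consider a Gowers-controlled sequence of random systems of $t$ forms and size $A$, which for some fixed $w$ are $(L,w)$-diffuse for all large $N$. Then
\[
\E\,|T_\Psi(\theta_0)-\FS(\Psi)|\to0,\qquad
\E\max\big(\delta^t\FS(\Psi)-T_\Psi(\theta),0\big)\to0\quad(\theta=\theta_1,\theta_2).
\]
\end{theorem}

Gowers norm control enters as a black box. We need no rate in it, and no uniformity under the $W$-trick. The lower bound holds for any sifted weight that is dense in higher order Bohr sets in the sense of \eqref{bohr}. For such weights the theorem extends the principle of \cite[Theorem 3.2]{BST} beyond linear families.

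Without Gowers norm control we still obtain a statement about individual systems.

\begin{theorem}[Models for systems of infinite complexity]\label{point}
For all $t,A,B$ there is $L$ such that the following holds for large $N$. For every sifted weight $\theta$ there are functions $g_1,\dots,g_t:[N]\to\R$ with $|g_i|\le(\log\log N)^L$, and a set $\mathcal E$ of at most $(\log N)^L$ integers, such that
\[
|T_\Psi(\theta)-T_\Psi(g_1,\dots,g_t)|\le(\log\log N)^{-B}
\]
for every system of $t$ forms and size $A$ that has no resultant in $\mathcal E$.
\end{theorem}

We have not been able to make the $g_i$ nonnegative, so Theorem \ref{point} does not by itself transfer recurrence theorems. None of our results applies to a prescribed system such as $(n,n+2)$.

The main new ingredient is Proposition \ref{vn}, a Cauchy--Schwarz argument that uses only the fact that shifts commute. It lets us compare second moments of dual functions under the sieve majorant and under a periodic weight. Such comparisons go back to the densification method of Conlon, Fox and Zhao \cite{CFZ}, which was also used in \cite{TZ}. Constructing models by duality is due to Gowers \cite{Go} and to Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}. Models bounded only in $L^2$ appear in work of Helfgott and de Roton \cite{HR}. All of our arithmetic information on almost twin primes comes from \cite{BST}.

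\section{Notation and preliminary definitions}

Functions on $[N]=\{1,\dots,N\}$ are extended by zero. We write $\langle f,g\rangle=\frac1N\sum_nf(n)g(n)$, and $\|\cdot\|_p$ is the $L^p$ norm for the uniform probability measure on $[N]$. Throughout,
\[
y=(\log N)^2,\qquad \lambda_z(n)=1_{[N]}(n)\prod_{p\le z}\prod_{h\in\cH}\Lambda_p(n+h)\quad(1\le z\le y).
\]
Thus $\lambda_1=1_{[N]}$, and $\|\lambda_z\|_\infty\ll(\log z)^r$ for $z\ge2$. We take $A$ to be an integer. Constants may depend on $t,A,\cH,\rho$. Implied constants may also depend on $L$ and $B$, but exponents denoted by $C$ do not. ``Large $w$'' means large in terms of all these parameters.

\subsection{Nilsequences}
Gowers norms, nilsequences and their complexity are as in \cite[Section 2]{BST}; the complexity bounds the degree. Our nilsequences are real. Sums, products and positive parts of nilsequences of bounded complexity again have bounded complexity. So do bounded sequences of bounded period, and Lipschitz functions of $n/(3N)\bmod1$. A polynomial sequence extends to real arguments by its Taylor expansion, so a rational affine change of variable preserves complexity.

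\begin{lemma}[Weak regularity]\label{reg}
For all $s,\kappa$ there is $Y$ such that each $f:[N]\to[-1,1]$ satisfies $\|f-\xi\|_{U^s[N]}\le\kappa$ for some nilsequence $\xi:\Z\to[-1,1]$ of complexity at most $Y$.
\end{lemma}

This follows from \cite[Corollary 2.6]{GTreg}, on approximating the atoms of the factor by nilsequences and truncating to $[-1,1]$.

\subsection{Primes in higher order Bohr sets}

\begin{proposition}\label{nil}
There is $\delta\in(0,1]$ with the following property. Given $Y$ and $\varepsilon$, let $z$ be large in terms of these, and let $N$ be large in terms of $Y,\varepsilon,z$. For every nilsequence $\xi:\Z\to[0,1]$ of complexity at most $Y$ we have $|\langle\theta_0-\lambda_z,\xi\rangle|\le\varepsilon$ and
\begin{equation}\label{bohr}
\langle\theta-\delta\lambda_z,\xi\rangle\ge-\varepsilon\qquad(\theta=\theta_1,\theta_2).
\end{equation}
\end{proposition}

\begin{proof}
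Put $W=\prod_{p\le z}p$, and let $b\in[W]$ have $\lambda_z(b)\ne0$. With the same order of quantifiers, \cite[Propositions 5.1 and 5.2]{BST} give
\[
\sum_{n\le N/W}\theta(Wn+b)\xi(n)\ge\delta\Big(\frac W{\varphi(W)}\Big)^r\Big(\sum_{n\le N/W}\xi(n)-\frac{\varepsilon N}W\Big).
\]
Apply this to $n\mapsto\xi(Wn+b)$, sum over $b$, and use $\langle\lambda_z,1\rangle\ll1$. This gives \eqref{bohr} after adjusting $\varepsilon$. For $\theta_0$ we sum in the same way the corresponding asymptotic, which is \cite[Proposition 10.2]{GT}, made unconditional in \cite{GTmob}.
\end{proof}

\section{A generalised von Neumann theorem for arbitrary shifts}

Let $\mathbf v=(v_0,\dots,v_k)$, $k\ge1$, be a finitely supported random vector in $\Z^{k+1}$, with independent copies $\mathbf v^{(1)},\mathbf v^{(2)},\dots$. To a word $u\in\{0,\dots,k\}^\ell$ we attach the shift
\[
v_u=v^{(1)}_{u_1}+\dots+v^{(\ell)}_{u_\ell}.
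\]
Given finitely supported functions $\sigma\ge0$ and $f_0$ on $\Z$, define
\begin{align*}
\Sigma&=1+\max_{V\ne\emptyset}\ \E\frac1N\sum_x\prod_{u\in V}\sigma(x+v_u),\\
\Gamma&=\max_{U\ne\emptyset,\ U\cap V=\emptyset}\ \E\Big|\frac1N\sum_x\prod_{u\in U}f_0(x+v_u)\prod_{u\in V}\sigma(x+v_u)\Big|,
\end{align*}
where $U,V$ are sets of words of length $2^k$. Appending a common letter to all words only translates $x$. Hence $\Sigma$ also bounds the corresponding averages for shorter words.

\begin{proposition}[Generalised von Neumann theorem]\label{vn}
If $f_0,\dots,f_k$ are real and $|f_i|\le\sigma$ for $1\le i\le k$, then
\[
\E\Big|\frac1N\sum_x\prod_{i=0}^kf_i(x+v_i)\Big|\le\Sigma\,\Gamma^{c},\qquad c=2^{1-2^k}.
\]
\end{proposition}

\begin{proof}
A \emph{configuration} is a set $\cW$ of words of a common length, each word $u$ carrying a label $\phi_u$ among the symbols $f_0,\dots,f_k,\sigma$. Its value is
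\[
I(\cW)=\E\Big|\frac1N\sum_x\prod_{u\in\cW}\phi_u(x+v_u)\Big|.
\]
We start from the one-letter words $i$, labelled $f_i$.

\emph{Splitting a position.} Fix a position $l$ and a letter $a$. Let $\cW_0$ be the set of words with $u_l=a$, and let $\cW_1$ be the rest. Suppose that $\cW_0$ is nonempty and has no word labelled $f_0$. Form a new configuration $\cW'$ by replacing position $l$ with two positions, as follows.
\begin{itemize}
\item In a word of $\cW_0$, replace the letter $a$ at $l$ by $aa$, and change the label to $\sigma$.
\item A word of $\cW_1$ with letter $b$ at $l$ yields two words, with $b$ replaced by $ba$ and by $ab$. Both keep the old label.
\end{itemize}
The new words are distinct because $b\ne a$. We claim that
\begin{equation}\label{split}
I(\cW)^2\le\Sigma\,I(\cW').
\end{equation}
Replace the absolute value in $I(\cW)$ by a sign $\Omega$, which does not depend on $x$, and substitute $x\mapsto x-v_a^{(l)}$. The factors from $\cW_0$ no longer depend on $\mathbf v^{(l)}$. Their product is at most $S=\prod_{u\in\cW_0}\sigma(x+v_u-v_a^{(l)})$ in absolute value. By the Cauchy--Schwarz inequality,
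\[
I(\cW)^2\le\Sigma\cdot\E\frac1N\sum_xS\,\Big(\E_{\mathbf v^{(l)}}\,\Omega\prod_{u\in\cW_1}\phi_u(x+v_u-v_a^{(l)})\Big)^2.
\]
Expand the square using a second copy $\mathbf v^{(l')}$, and substitute $x\mapsto x+v_a^{(l)}+v_a^{(l')}$. The factors are now exactly those of $\cW'$, which proves \eqref{split}.

\emph{The order of the splits.} We perform rounds $a=1,\dots,k$. At the start of round $a$, call the letters $1,\dots,a-1$ \emph{spent}, and the letters $0,a,\dots,k$ \emph{live}. We maintain the following properties.
\begin{enumerate}
\item The words have length $2^{a-1}$.
\item A word labelled $\sigma$ has only spent letters. Every other word has exactly one position holding a live letter $i$, and is labelled $f_i$.
\item Every live letter occurs at every position in some word.
\end{enumerate}
These hold for $a=1$. In round $a$ we split each of the $2^{a-1}$ original positions in turn, always with the letter $a$.

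A split does not change the letters at other positions. So when the turn of position $l$ comes, the words with $a$ at $l$ are the descendants of those that had $a$ at $l$ when the round began. Such words exist by (3). By (2) they had spent letters at the other original positions, so they are still labelled $f_a$. The split is therefore permitted, and it relabels them $\sigma$.

After the round no label $f_a$ remains. The only letter that has been inserted is $a$, which is now spent, and every other letter has been copied to both new positions. Thus (1)--(3) hold again.

After round $k$ the words have length $2^k$, the labels are $f_0$ and $\sigma$, and $f_0$ occurs. The final value is therefore at most $\Gamma$. We have used \eqref{split} exactly $2^k-1$ times, and the proposition follows.
\end{proof}

\section{Pseudorandom majorants}

\subsection{Correlations of sieve weights}
We use the smoothed Goldston--Y\i ld\i r\i m weight of \cite[Appendix D]{GT}. Fix a smooth real function $\chi$ supported on $[-2,2]$ with $\chi(0)=1=\int_0^\infty\chi'^2$. Put
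\[
m_0=r(4t+1)^{2^{4t}},\qquad \gamma=\min\Big(\frac\rho3,\frac1{10m_0}\Big),\qquad R=N^\gamma,
\]
\[
\nu_0(n)=\log R\Big(\sum_{d\mid n}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big)\Big)^2,\qquad
\nu(n)=1_{[N]}(n)\prod_{h\in\cH}\nu_0(n+h).
\]
Every sifted weight satisfies $\theta\le\gamma^{-r}\nu$. The following computation is standard. We include it because we need uniformity in the constant terms.

\begin{lemma}\label{corr}
Let $L_1,\dots,L_m$, $m\le m_0$, be integer linear polynomials with nonzero leading coefficients $O(1)$ and constant terms $O(N)$. Let $I$ be an interval of integers on which they take values in $[2N]$. For each $l$, let $\phi_l$ be either $\prod_{p\le z_l}\Lambda_p$ with $z_l\le y$, or $\nu_0$, in which case put $z_l=y$. Then
\[
X:=\frac1N\sum_{n\in I}\prod_l\phi_l(L_l(n))\ll(\log N)^C.
\]
If no two of the $L_l$ are proportional, then
\[
X=\frac{|I|}N\prod_{p\le y}\beta_p+O\big((\log N)^{-1/3}\big),\qquad
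\beta_p=\E_{n\bmod p}\prod_{l:\,z_l\ge p}\Lambda_p(L_l(n)).
\]
\end{lemma}

\begin{proof}
Let $S=\{l:\phi_l=\nu_0\}$, and expand the divisor sums. The divisibility conditions have modulus at most $R^{4m}\le N^{2/5}$, and their densities sum to $O((\log N)^C)$. In each residue class we sift by the remaining primes up to $y$, using the fundamental lemma of the sieve at level $N^{1/10}$. Up to an error $O(e^{-\sqrt{\log N}})$, we may thus replace each count by $|I|$ times its natural density.

Write $e^x\chi(x)=\int\widehat\chi(\tau)e^{-i\tau x}\,d\tau$, with $\widehat\chi$ rapidly decreasing. Put $s_l=(1+i\tau_l)/\log R$ and $s_l'=(1+i\tau_l')/\log R$. Up to the same error,
\[
X=\frac{|I|}N(\log R)^{|S|}\int\prod_pE_p\ \prod_{l\in S}\widehat\chi(\tau_l)\widehat\chi(\tau_l')\,d\tau_l\,d\tau_l',
\]
where
\[
E_p=\E_{n\bmod p}\prod_{l\in S}\big(1-p^{-s_l}1_{p\mid L_l(n)}\big)\big(1-p^{-s_l'}1_{p\mid L_l(n)}\big)\prod_{l\notin S,\ z_l\ge p}\Lambda_p(L_l(n)).
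\]
We have $E_p=1+O(1/p)$ always, and $E_p=1+O(p^{-1-1/\log R})$ for $p>y$. Hence $\prod_p|E_p|\ll(\log N)^C$. This proves the first claim. It also lets us restrict to $|\tau_l|,|\tau_l'|\le\sqrt{\log R}$, where $s_l,s_l'=O(\eta)$ with $\eta=(\log R)^{-1/2}$.

Put
\[
E_p'=\prod_{l\in S}\frac{(1-p^{-1-s_l})(1-p^{-1-s_l'})}{1-p^{-1-s_l-s_l'}},
\quad\text{so that}\quad
\prod_pE_p'=(1+O(\eta))\prod_{l\in S}\frac{s_ls_l'}{s_l+s_l'}.
\]
For $p\le y$ we have $E_p/E_p'=\beta_p+O(\eta\log p/p)$ and $0\le\beta_p\le1+O(1/p)$. For $p>y$ we have $E_p/E_p'=1+O(p^{-2})$, unless two forms share a root modulo $p$. There are $O(\log N)$ such primes, and for them the ratio is $1+O(1/y)$. Consequently
\[
\prod_pE_p/E_p'=\prod_{p\le y}\beta_p+O\big(\eta(\log y)^C\big).
\]
We extend the integrals back to $\R$ and conclude from the identity
\[
\iint\frac{(1+i\tau)(1+i\tau')}{2+i\tau+i\tau'}\widehat\chi(\tau)\widehat\chi(\tau')\,d\tau\,d\tau'=\int_0^\infty\chi'^2=1.\qedhere
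\]
\end{proof}

In particular, for any interval $I$ and uniformly in $z\le y$,
\begin{equation}\label{mass}
\langle\nu+\lambda_z,1_I\rangle\ll|I|/N+(\log N)^{-1/3}.
\end{equation}

For an integer $c\ne0$, write $f^{[c]}(x)=f(x/c)$ if $c\mid x$, and $f^{[c]}(x)=0$ otherwise.

\begin{lemma}\label{pseudo}
Let $k\le4t$, let $L$ and $w\le y$ be large, and suppose that $v_i=O(N)$ and that $v_i-v_j$ is $(L,w)$-diffuse for $i\ne j$. Let $\sigma$ be a sum of $O(1)$ functions of the form $\nu^{[c]}$ or $\lambda_{z'}^{[c]}$, with $c=O(1)$ and $z'\le y$. Let $f_0=(\phi-\lambda_w)^{[c_0]}$, where $c_0=O(1)$ and $\phi$ is $\nu$ or $\lambda_z$ with $w\le z\le y$. Then
\[
\Sigma\ll(\log w)^C,\qquad\Gamma\ll(\log w)^{C-L}.
\]
\end{lemma}

\begin{proof}
After expanding $\sigma$ and $f_0$, we must estimate $O(1)$ sums $\frac1N\sum_x\prod_u\phi_u^{[c_u]}(x+v_u)$, in which $u$ runs over distinct words. Put
\[
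\Delta=\prod_{(u,h)\ne(u',h')}(v_u+c_uh-v_{u'}-c_{u'}h'),\qquad h,h'\in\cH.
\]
Two distinct words differ at some position. Conditioning on the copies of $\mathbf v$ at the other positions shows that $v_u-v_{u'}$ is $(L,w)$-diffuse. The factors of $\Delta$ with $u=u'$ are bounded and nonzero. Thus
\[
\Prob(\Delta=0)\ll(\log N)^{-L},\qquad\Prob(p\mid\Delta)\ll(\log p)^{-L}\quad(w<p\le y).
\]

Split $x$ into classes modulo a bounded common multiple of the $c_u$. On each class the sum either vanishes or has the form treated in Lemma \ref{corr}. The event $\Delta=0$ contributes $O((\log N)^{C-L})$ to the expectation.

If $\Delta\ne0$, the asymptotic of Lemma \ref{corr} applies. For $p>w$ we have $\beta_p=1+O(p^{-2}+1_{p\mid\Delta}/p)$. By telescoping,
\begin{equation}\label{tail}
\E\Big|\prod_{p\le y}\beta_p-\prod_{p\le w}\beta_p\Big|
\ll\sum_{w<p\le y}(\log p)^C\Big(\frac1{p^2}+\frac{\Prob(p\mid\Delta)}p\Big)\ll(\log w)^{C-L}.
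\end{equation}
Also $(\log N)^{-1/3}\le w^{-1/6}\ll(\log w)^{-L}$. So, with an error whose mean absolute value is $O((\log w)^{C-L})$, the sum over the class equals $\frac{|I|}N\prod_{p\le w}\beta_p$.

This main term is $O((\log w)^C)$, which bounds $\Sigma$. It does not change when a factor $\phi$ is replaced by $\lambda_w$. The main terms therefore cancel in $\Gamma$, because $U\ne\emptyset$.
\end{proof}

\subsection{Moments of dual functions}
Take a random system $\Psi$, an index $i$, a weight $\omega=\omega(\Psi)\in[-1,1]$, and \emph{inputs} $f_j:[N]\to\R$ for $j\ne i$. The associated \emph{dual function} is
\[
F(x)=\E\,\omega\sum_{n:\,\psi_i(n)=x}\ \prod_{j\ne i}f_j(\psi_j(n))\qquad(x\in[N]).
\]
It satisfies $\langle f_i,F\rangle=\E\,\omega\,T_\Psi(f_1,\dots,f_t)$ for all $f_i:[N]\to\R$. Let $\cF(L,w)$ be the set of all dual functions of $(L,w)$-diffuse systems of $t$ forms and size $A$ whose inputs are bounded by $\nu+\lambda_{z'}+1_{[N]}$ for some $z'\le y$. This is a bounded symmetric subset of $\R^{[N]}$.

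\begin{proposition}\label{moments}
Given $B\ge1$, let $L$ and $w\le y$ be large. Let $\phi$ be $\nu$ or $\lambda_z$ with $w\le z\le y$. For all $F,F'\in\cF(L,w)$,
\[
|\langle\phi-\lambda_w,FF'\rangle|\le(\log w)^{-B},\qquad\|F\|_4\le(\log w)^C.
\]
\end{proposition}

\begin{proof}
Put $Q=A!$. For $j\ne i$, put $c_j=Qa_i/a_j$ and $v_j=QR_{ij}/a_j$. Then $x=\psi_i(n)$ if and only if $Qx+v_j=c_j\psi_j(n)$. Split the expectation according to the classes $b_j\bmod a_j$, and restrict each $f_j$ to its class. This writes $F(x)$ as a sum of $O(1)$ terms
\[
\E\,\omega'\prod_{j\ne i}(f_j')^{[c_j]}(Qx+v_j),\qquad|\omega'|\le1,\quad|f_j'|\le|f_j|.
\]
The shifts $v_j$, and the differences $v_j-v_{j'}=Qa_iR_{j'j}/(a_ja_{j'})$, are $(L,w)$-diffuse since $w>A$.

For a product of dual functions, take the underlying systems to be independent. Let $\mathbf v$ consist of $v_0=0$ followed by all their shifts. A difference of shifts from two different systems is diffuse by independence.

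For $FF'$ we apply Proposition \ref{vn} with $k=2t-2$ and $f_0=(\phi-\lambda_w)^{[Q]}$. By Lemma \ref{pseudo} the resulting bound is $O((\log w)^{C+c(C-L)})$, which suffices for large $L$. For $F^4$ we take $k=4t-4$ and include $\lambda_1^{[Q]}$ in $\sigma$. Then $\|F\|_4^4\ll\Sigma$.
\end{proof}

\section{Bounded models}

\begin{proposition}[A model for all dual functions]\label{model}
Given $B\ge1$, let $L$ and $w\le y$ be large. Let $|f|\le\phi$, where $\phi$ is $\nu$ or $\lambda_z$ with $w\le z\le y$. There is $g:[N]\to\R$ such that $|g|\le(\log w)^{2B+C}$ and
\[
|\langle f-g,F\rangle|\le(\log w)^{-B}\qquad\text{for all }F\in\cF(L,w).
\]
\end{proposition}

\begin{proof}
By bilinearity, the first estimate of Proposition \ref{moments} holds on the closed convex hull $\mathcal K$ of $\cF(L,w)$. We use it with $2B+2$ in place of $B$. For $F\in\mathcal K$, the Cauchy--Schwarz inequality and \eqref{mass} give
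\[
\langle f,F\rangle\le\langle\phi,1\rangle^{1/2}\langle\phi,F^2\rangle^{1/2}\le S\|F\|_2+\tfrac12(\log w)^{-B},\qquad S=(\log w)^r.
\]
So for each $F\in\mathcal K$ there is $g_0$ with $\|g_0\|_2\le S$ and $\langle f-g_0,F\rangle\le\frac12(\log w)^{-B}$. By the minimax theorem one $g_0$ works for all $F\in\mathcal K$. By symmetry the bound holds in absolute value.

Put $g=g_01_{|g_0|\le K}$. Then $\|g_0-g\|_{4/3}\le K^{-1/2}S^{3/2}$. By H\"older's inequality and the $L^4$ bound,
\[
|\langle g_0-g,F\rangle|\le K^{-1/2}(\log w)^{C'}
\]
with $C'$ independent of $B$ and $L$. Take $K=(\log w)^{2B+2C'+2}$.
\end{proof}

\begin{proposition}[Counting lemma]\label{count}
Given $B\ge1$, let $L$ and $w$ be large, with $w\le z\le y$. Let each of $|f_1|,\dots,|f_t|$ be bounded by $\nu$ or by $\lambda_z$. There are $g_1,\dots,g_t:[N]\to\R$ with $|g_j|\le(\log w)^L$ such that, for every $(L,w)$-diffuse system of size $A$,
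\[
\E\,|T_\Psi(f_1,\dots,f_t)-T_\Psi(g_1,\dots,g_t)|\le(\log w)^{-B}.
\]
The bound persists if, for one index $i$, both $f_i$ and $g_i$ are replaced by the same function bounded by $\nu+\lambda_z$.
\end{proposition}

\begin{proof}
Define $B_j=B+1+\sum_{j'<j}(2B_{j'}+C)$, with $C$ as in Proposition \ref{model}. Let $g_j$ be the model of $f_j$ with parameter $B_j$. Replace $f_j$ by $g_j$ for $j=1,\dots,t$ in turn.

At step $j$, take $\omega$ to be the sign of the change in $T_\Psi$. The mean absolute change is then $\langle f_j-g_j,F\rangle$ for a dual function $F$. After division by $\prod_{j'<j}(\log w)^{2B_{j'}+C}$, this function lies in $\cF(L,w)$. Each step therefore costs at most $(\log w)^{-B-1}$. For the last assertion, omit step $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Apply Proposition \ref{count} to $\gamma^r\theta$ with $w=z=y$ and with $B+1$ in place of $B$, and rescale the $g_j$. For $w=y$, being diffuse involves no congruence condition.

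Fix the slopes. Call $\Psi$ bad if it violates the required estimate. Take a maximal set $\mathcal B$ of bad systems on which every $R_{ij}$ is injective. If $|\mathcal B|\ge(\log N)^L$, a uniformly random element of $\mathcal B$ is $(L,y)$-diffuse, which contradicts Proposition \ref{count}. So $|\mathcal B|<(\log N)^L$.

By maximality, each bad system shares the value of some $R_{ij}$ with a member of $\mathcal B$. Let $\mathcal E$ consist of all resultants of members of $\mathcal B$, over the $O(1)$ choices of slopes, and increase $L$ by one.
\end{proof}

\section{Proof of the transference principle}

Fix a sequence of random systems as in Theorem \ref{main}. Take $L$ large enough for Propositions \ref{moments} and \ref{count} with $B=1$. The systems remain $(L,w)$-diffuse when $w$ is increased.

\begin{proposition}[Sparse dual functions are close to nilsequences]\label{structure}
For each $\varepsilon>0$ there are $Y$ and $z_0$ such that the following holds for large $N$ and all $z_0\le z\le y$. Let $F$ be a dual function of $\Psi$, each of whose inputs is bounded by $\nu$ or by $\lambda_z$. Then there is a nilsequence $\xi$ of complexity at most $Y$, with $|\xi|\le Y$, such that
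\[
\langle\nu+\lambda_z,|F-\xi|\rangle\ll\varepsilon.
\]
\end{proposition}

It is essential that $Y$ does not depend on $z$, since Proposition \ref{nil} requires $z$ to be large in terms of $Y$.

\begin{proof}
Write $\phi=\nu+\lambda_z$. We change the inputs twice, keeping $i$ and $\omega$ fixed.

\emph{Step 1: bounded inputs.} Fix a large $w$ with $1/\log w\le\varepsilon$, and put $K=(\log w)^L$. Let $G$ be the dual function whose inputs are the models $g_j$ from Proposition \ref{count}. Apply that proposition with $\phi\cdot\operatorname{sgn}(F-G)$ in position $i$. This gives $\langle\phi,|F-G|\rangle\le\varepsilon$.

\emph{Step 2: structured inputs.} Fix $z_0\ge w$ with $K^{2t}/\log z_0\le\varepsilon^2$. Lemma \ref{reg} gives nilsequences $\xi_j$ with $|\xi_j|\le K$ for which $\|g_j-\xi_j\|_{U^s[N]}$ is as small as we please, for any given $s$. Let $G'$ be the dual function with inputs $\xi_j1_{[N]}$.

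Put $\operatorname{sgn}(G-G')$ in position $i$ and exchange the inputs one at a time. Since $\Psi$ is Gowers-controlled, we can arrange that
\[
K^t\,\|\lambda_{z_0}\|_\infty\,\|G-G'\|_1\le\varepsilon^2,
\]
with the complexity of the $\xi_j$ bounded independently of $N$ and $z$. Both $G/K^t$ and $G'/K^t$ are bounded by $1$ and lie in $\cF(L,z_0)$. Proposition \ref{moments} now gives
\[
\langle\phi,(G-G')^2\rangle\le2\langle\lambda_{z_0},(G-G')^2\rangle+8K^{2t}/\log z_0\ll\varepsilon^2.
\]
Hence $\langle\phi,|G-G'|\rangle\ll\varepsilon$ by \eqref{mass}.

\emph{Step 3: sampling.} On $[N]$ we have $G'=\E\,\xi_\Psi1_{I_\Psi}$, where $I_\Psi\subset[N]$ is an interval and
\[
\xi_\Psi(x)=\omega\,1_{x\equiv b_i\bmod a_i}\prod_{j\ne i}\xi_j\Big(\frac{a_jx+R_{ij}}{a_i}\Big).
\]
This is a nilsequence of bounded complexity with $|\xi_\Psi|\le K^t$. Let $G''$ be the mean of $\lceil K^{2t}\varepsilon^{-2}\rceil$ independent copies of $\xi_\Psi1_{I_\Psi}$. Its variance at each point is at most $\varepsilon^2$, so some outcome has $\langle\phi,(G'-G'')^2\rangle\ll\varepsilon^2$.

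In this outcome, replace each $1_{I_\Psi}$ by a trapezoidal function of $x/(3N)\bmod1$ that agrees with it on $[N]$ outside two intervals of length $\varepsilon K^{-t}N$. By \eqref{mass} this changes $G''$ by $O(\varepsilon)$ in $L^1(\phi)$. The result is the required nilsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta\in\{\theta_1,\theta_2\}$ and $\varepsilon>0$, and take $Y,z_0$ from Proposition \ref{structure}. Fix $z\ge z_0$ large in terms of $Y$ and $\varepsilon$, and let $N$ be large. Let $\omega$ be the indicator of the event $T_\Psi(\theta)<\delta^tT_\Psi(\lambda_z)$. By telescoping,
\[
\E\,\omega\big(T_\Psi(\theta)-\delta^tT_\Psi(\lambda_z)\big)=\sum_{i=1}^t\delta^{i-1}\gamma^{-r(t-i)}\langle\theta-\delta\lambda_z,F_i\rangle.
\]
Here $F_i$ is the dual function at position $i$ with inputs $\lambda_z$ for $j<i$ and $\gamma^r\theta$ for $j>i$.

Let $\xi_i$ approximate $F_i$ as in Proposition \ref{structure}. Since $F_i\ge0$, its positive part $\xi_i^+$ approximates $F_i$ at least as well. We apply \eqref{bohr} to $\xi_i^+/Y$, with $\varepsilon/Y$ in place of $\varepsilon$, and obtain
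\[
\langle\theta-\delta\lambda_z,F_i\rangle\ge\langle\theta-\delta\lambda_z,\xi_i^+\rangle-O(\varepsilon)\ge-O(\varepsilon).
\]
Therefore $\E\max(\delta^tT_\Psi(\lambda_z)-T_\Psi(\theta),0)\ll\varepsilon$.

For $\theta_0$, replace $\delta$ by $1$ and let $\omega$ be the sign of the difference. Apply the two-sided estimate of Proposition \ref{nil} to the positive and negative parts of $\xi_i$. This gives $\E|T_\Psi(\theta_0)-T_\Psi(\lambda_z)|\ll\varepsilon$.

By periodicity,
\[
T_\Psi(\lambda_z)=T_\Psi(1_{[N]})\prod_{p\le z}\beta_p(\Psi)+O_z(1/N).
\]
For $p>z$ we have $\beta_p(\Psi)=1+O(p^{-2})$, unless some resultant lies in one of $O(1)$ classes modulo $p$. As in \eqref{tail}, it follows that $\E|T_\Psi(\lambda_z)-\FS(\Psi)|\ll(\log z)^{C-L}+o(1)$. This is $O(\varepsilon)$ for large $z$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{Proofs of the applications}

By Theorem \ref{main} and Markov's inequality, it suffices to show that the families in Theorems \ref{poly} and \ref{thin} are diffuse and Gowers-controlled.

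\subsection{The case of polynomial patterns}

\begin{proof}[Proof of Theorem \ref{poly}]
Put $M=N^{1/d}$, and let $m$ be uniform among the positive integers up to $M$. The resultants are $P_j(m)-P_i(m)$. Each takes a given value with probability $O(1/M)$, and lies in a given class modulo a large prime $p$ with probability $O(1/p+1/M)$. So the systems are $(L,w)$-diffuse for some fixed $w$.

Subtracting one of the other polynomials from all of them, we may apply \cite[Proposition 3.1]{MTW}, which rests on work of Peluse. It gives $s$ and $c>0$ such that, for $f_j:[N]\to[-1,1]$, any weights $|\omega(m)|\le1$ and any $i$,
\[
\Big|\frac1{MN}\sum_{m\le M}\omega(m)\sum_n\prod_jf_j(n+P_j(m))\Big|\ll\big(M^{-1}+\|f_i\|_{U^s[N]}\big)^c.
\]
Thus the systems are Gowers-controlled.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the Chinese remainder theorem, choose $\mathbf m_0$ that satisfies the local condition for all $p\le2rt$. Choose $\mathbf m_1$ divisible by all these primes, at which the parts of degree $d$ take distinct values. Theorem \ref{poly} applies to the polynomials $P_i(\mathbf m_0+m\mathbf m_1)$.

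For every $m$ we have $\beta_p\gg1$ when $p\le2rt$, and $\beta_p\ge(1-rt/p)(1-1/p)^{-rt}$ otherwise. If $m\le cN^{1/d}$ with $c$ small, then $T_\Psi(1_{[N]})\ge1/2$, so $\FS(\Psi)\gg1$. Hence $T_\Psi(\theta)>0$ for almost all such $m$. The values of the polynomials are distinct once $m$ is large.
\end{proof}

\subsection{The case of thin bases}
For a finite multiset $Q$ in $G=\Z/q\Z$ and a real function $f$, put
\[
\|f\|_{U^s_Q}^{2^s}=\E_{x\in G}\,\E_{u_1,\dots,u_s\in Q-Q}\prod_{\boldsymbol\epsilon\in\{0,1\}^s}f(x+\boldsymbol\epsilon\cdot\mathbf u).
\]
The Gowers--Cauchy--Schwarz inequality gives $\|f\|_{U^s_{Q+Q'}}\le\|f\|_{U^s_{Q'}}$. For a progression $Q=\{\sum_lj_ld_l:|j_l|\le J_l\}$, let $\eta Q$ be the progression with lengths $\eta J_l$.

We use the Bessel inequality of Tao and Ziegler \cite[Theorem 1.23]{TZc}. It says that if $|f|\le1$, the progressions $Q_i$ have bounded rank, and $\E_i\|f\|_{U^s_{Q_i}}\ge\varepsilon$, then
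\begin{equation}\label{bessel}
\E_{i,i'}\|f\|_{U^{2s-1}_{\eta Q_i+\eta Q_{i'}}}\ge\eta
\end{equation}
for some $\eta>0$ depending only on $\varepsilon$, $s$ and the rank.

\begin{proof}[Proof of Theorem \ref{thin}]
By Young's inequality, \eqref{energy} persists when $\ell$ increases. So we may assume that $\ell$ is a power of $2$. Let $(j,d)$ be uniform in $[J]\times D$.

\emph{The systems are diffuse.} The diagonal solutions in \eqref{energy} show that $|D|\gg M^{1/\ell}\ge N^{1/(2\ell)}$. Suppose that a proportion $\alpha$ of $D$ lies in one class modulo $p\le y$. The $\ell$-fold sums of these elements take $O(M/p)$ values, so \eqref{energy} gives $\alpha\ll p^{-1/(2\ell)}$. Since $\Prob(p\mid j)\le1/p$, the systems are $(L,w)$-diffuse for some fixed $w$.

\emph{The systems are Gowers-controlled.} Embed $[N]$ in $G=\Z/q\Z$, where the prime $q\asymp N$ is large enough to prevent wrapping around. It suffices to show the following, with $s'$ depending only on $t$ and $\ell$: for functions $f_i:G\to[-1,1]$,
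\begin{equation}\label{goal}
\Big|\E_{x,j,d}\prod_if_i(x+c_ijd)\Big|\gg1\quad\Longrightarrow\quad\|f_1\|_{U^{s'}(G)}\gg1.
\end{equation}
Indeed, if $\E|T_\Psi|\gg1$, then squaring shows that the functions $f_i(\cdot)f_i(\cdot+u)$ satisfy the hypothesis of \eqref{goal} for $\gg q$ values of $u$. Then $\|f_1\|_{U^{s'+1}(G)}\gg1$, and the same argument applies to the other indices.

Put $a=\prod_{i\ge2}(c_1-c_i)$ and $\alpha_i=a/(c_1-c_i)$. Make the substitutions
\[
j\mapsto j+\sum_{i\ge2}\alpha_ij_i,\qquad x\mapsto x-d\sum_{i\ge2}c_i\alpha_ij_i,
\]
and average over $|j_i|\le\eta J$. The error is $O(\eta)$. For $i\ge2$ the argument of $f_i$ is now independent of $j_i$, while that of $f_1$ is $x+c_1jd+ad\sum_ij_i$. For small $\eta$, repeated use of the Cauchy--Schwarz inequality gives
\[
\E_d\|f_1\|_{U^{t-1}_{Q_d}}\gg1,\qquad Q_d=\{ajd:|j|\le\eta J\}.
\]
Apply \eqref{bessel} $\log_2(2\ell)$ times. For some $s=s(t,\ell)$ and $\eta'\gg1$ we get
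\[
\E_{\mathbf d\in D^{2\ell}}\|f_1\|_{U^s_{Q_{\mathbf d}}}^{2^s}\gg1,\qquad
Q_{\mathbf d}=\Big\{a\sum_{l\le2\ell}j_ld_l:|j_l|\le\eta'J\Big\}.
\]

Let $\kappa$ be a small constant and $J_0$ a large one. Put $b=\lfloor\kappa\eta'J/J_0\rfloor$, which is at least $1$ for large $N$, and
\[
e=b(d_1+\dots+d_\ell)+(b+1)(d_{\ell+1}+\dots+d_{2\ell}),\qquad Q'_e=\{aje:|j|\le J_0\}.
\]
The multisets $Q_{\mathbf d}$ and $Q_{\mathbf d}+Q'_e$ differ by $O(\kappa)$ in total variation. Hence $H(e)=\|f_1\|_{U^s_{Q'_e}}^{2^s}\in[0,1]$ satisfies $\E_{\mathbf d}H(e)\gg1$, uniformly in $J_0$.

Put $E=(2b+1)\ell M$. Each integer has $O(M/b)$ representations as $be_1+(b+1)e_2$ with $e_1,e_2\in[\ell M]$. By \eqref{energy} and the Cauchy--Schwarz inequality,
\[
1\ll\E_{e_1,e_2\in[\ell M]}H\big(be_1+(b+1)e_2\big)^2\ll\E_{e\in[E]}H(e),
\]
again uniformly in $J_0$.

Expand $H(e)$ as an average over $\mathbf j\in[-2J_0,2J_0]^s$. Those $\mathbf j$ for which the $2^s$ numbers $\boldsymbol\epsilon\cdot\mathbf j$ are not distinct carry weight $O(1/J_0)$. Fix $J_0$ large, so that also $E\gg q$. Then some $\mathbf j$ with distinct $\boldsymbol\epsilon\cdot\mathbf j$ satisfies
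\[
\E_{x,e\in G}1_{[E]}(e)\prod_{\boldsymbol\epsilon\in\{0,1\}^s}f_1\big(x+a(\boldsymbol\epsilon\cdot\mathbf j)e\big)\gg1.
\]
This is an average over $2^s+1$ pairwise independent linear forms on $G^2$. The usual generalised von Neumann inequality for bounded functions gives $\|f_1\|_{U^{2^s}(G)}\gg1$. This proves \eqref{goal}, and with it the theorem.
\end{proof}

\end{document}
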